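\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,cmll}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\MALL}{\mathsf{MALL}}
\newcommand{\AL}{\mathsf{AL}}
\newcommand{\Luk}{\textup{\L}_3}
\newcommand{\lolli}{\multimap}
\newcommand{\half}{\tfrac12}
\newcommand{\done}{\mathsf{done}}
\newcommand{\late}{\mathsf{late}}
\newcommand{\defn}[1]{\textbf{\itshape #1}}

\title{Obstructions to Interpolation via Consensus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give general criteria for the failure of interpolation in axiomatic extensions of multiplicative-additive linear logic. They apply to every extension in which adding weakening does not yield contraction, whatever its axioms and proof system. If such a logic has Lyndon interpolation, then it proves no more than affine logic in a fragment that contains all lattice inequalities and all semiring inequalities. Hence affine logic and classical logic are the only consistent extensions of affine logic by such axioms that have Lyndon interpolation. None of the others has a deep inference system whose derivations decompose into an up-fragment and a down-fragment. The proof uses interpolation to construct an algebraic solution of the consensus problem of distributed computing. We also show that every consistent non-classical extension of affine logic with Craig interpolation is contained in three-valued \L ukasiewicz logic, admits no non-trivial structural rule, has the disjunction property, and is PSPACE-hard.
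\end{abstract}

\section{Introduction}

A logic has \emph{Craig interpolation}~\cite{craig} if each of its implications $A\lolli B$ factors through a formula whose atoms occur in both $A$ and $B$. It has \emph{Lyndon interpolation}~\cite{lyndon} if the polarities of these atoms can be respected as well. Linear logic has both properties~\cite{roorda,saurin}, and Stra\ss burger~\cite{splitting} recently obtained them from a decomposition of deep inference derivations into an up-fragment followed by a down-fragment. He asks how far this extends to other logics, including logics without a sequent calculus, and whether there are general criteria for interpolation.

The model for an answer is Maksimova's theorem that exactly seven consistent extensions of intuitionistic logic have Craig interpolation~\cite{maksimova}. Less is known in the absence of contraction (see~\cite{fussner} for a survey). Conditions on the shape of inference rules give sufficient criteria~\cite{AJ,BG,DGPT}. The negative results mostly concern logics with a good supply of explicit models, such as the logics of linearly ordered algebras~\cite{MM,montagna}, distributive relevant logics~\cite{urquhart}, and logics built from abelian groups~\cite{FS}.

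Our first contribution is a criterion that needs no such description of the logic. Let $L$ be any axiomatic extension of multiplicative-additive linear logic ($\MALL$), and let $L^w$ be the result of adding weakening to it. Thus $\AL=\MALL^w$ is \emph{affine logic}. We call $L$ \defn{resource-sensitive} if $L^w$ does not prove the contraction axiom $a\lolli a\otimes a$. Every consistent extension of $\AL$ other than classical logic is resource-sensitive. Next, we define \defn{hypotheses} $H$ and \defn{goals} $G$ by
\begin{equation}\label{eq:goals}
\begin{aligned}
H&::=a\mid 1\mid 0\mid H\otimes H\mid H\with H\mid H\oplus H\\
G&::=1\mid 0\mid a\otimes G\mid G\with G\mid G\oplus G\mid H\lolli G
\end{aligned}
\end{equation}
where $a$ ranges over atoms. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $L$ be a resource-sensitive logic with Lyndon interpolation. Then every goal provable in $L$ is provable in affine logic.
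\end{theorem}

Up to equivalence, the goals include every inequality between lattice terms ($\with,\oplus$), such as distributivity and modularity. They include every inequality between semiring terms ($\otimes,\oplus,1$), such as $n$-potency. They also include mixed laws like $(a\otimes b)\with(a\otimes c)\lolli a\otimes(b\with c)$ and $(a\lolli b)\oplus(b\lolli a)$. A single goal outside $\AL$ therefore destroys Lyndon interpolation, and no further axioms can restore it while the logic remains resource-sensitive. This gives a complete classification for the extensions of $\AL$ by goals (Corollary~\ref{cor:class}). It also limits the decomposition of~\cite{splitting}, independently of the choice of inference rules (Corollary~\ref{cor:deep}).

Our second contribution is a list of necessary conditions for Craig interpolation. The first of them is a truth table test that applies to arbitrary axioms.

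\begin{theorem}\label{thm:craig}
Let $L$ be a resource-sensitive logic with Craig interpolation. Then:
\begin{enumerate}
\item Every theorem of $L$ is a tautology of three-valued \L ukasiewicz logic.
\item $L^w$ admits no non-trivial structural rule on sequents or hypersequents.
\item $L^w$ has the disjunction property and is PSPACE-hard.
\end{enumerate}
\end{theorem}

We do not obtain a classification of \emph{all} extensions of $\AL$ with interpolation. Section~\ref{sec:conclusion} describes what remains open.

The closest relative of Theorem~\ref{thm:main} is the theorem of Day and Je\v zek~\cite{DJ} that only three varieties of lattices have the amalgamation property. It does not apply here, because an interpolant may use $\otimes$ and $\parr$, and we know nothing about how these connectives behave in $L$. This is the main difficulty: we must construct countermodels for an unknown logic, using only the fact that it has interpolation.

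We proceed in three stages, each of which glues together copies of the models obtained before. The first stage produces many independent elements of square zero. The second produces an algebraic form of a shared register, and the third produces an algebraic form of \emph{consensus}. In the last two stages we must show that no formula obstructs the gluing. For this we evaluate a candidate formula in the three-element \L ukasiewicz algebra, which disposes of its multiplicative connectives. Once consensus is available, the formulas of a sequent can agree on which of them is decomposed first, and countermodels for smaller sequents can be combined.

Section~\ref{sec:prelim} fixes the algebraic setting, and Section~\ref{sec:gluing} presents gluing. Section~\ref{sec:consensus} states the two constructions, from which Section~\ref{sec:main} derives Theorem~\ref{thm:main}. Section~\ref{sec:craig} proves Theorem~\ref{thm:craig}.

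\section{Preliminaries: Linear Logics and Affine Algebras}\label{sec:prelim}

\defn{Formulas} are built from \defn{literals} $a,a^\bot$ (over a countably infinite set of atoms) and the units $1,\bot,\top,0$ by means of $\otimes,\parr,\with,\oplus$. Negation extends to formulas by De~Morgan duality, and $A\lolli B$ stands for $A^\bot\parr B$.

\begin{definition}
A \defn{logic} is a set $L$ of formulas that contains the theorems of $\MALL$ and is closed under substitution, modus ponens, and the rule that infers $A\with B$ from $A$ and $B$. It is \defn{affine} if it contains $\top\lolli 1$, and $L^w$ is the least affine logic containing $L$. A logic has \defn{Craig} (resp.\ \defn{Lyndon}) \defn{interpolation} if for each $A\lolli B\in L$ there is a formula $X$ with $A\lolli X\in L$ and $X\lolli B\in L$, all of whose atoms (resp.\ literals) occur in both $A$ and $B$.
\end{definition}

The three lemmas of this section are elementary, and their proofs are in Appendix~\ref{app:prelim}. The first reduces both theorems to affine logics.

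\begin{lemma}\label{lem:weak}
If $L$ has Craig (resp.\ Lyndon) interpolation, then so does $L^w$.
\end{lemma}

\begin{definition}
An \defn{affine algebra} is a bounded lattice $(E,\wedge,\vee,0,1)$ with a commutative monoid operation $xy$ whose unit is $1$, and an operation $\neg$, such that
\[
\neg\neg x=x\qquad\text{and}\qquad xy=0\iff x\le\neg y .
\]
All our algebras are countable. We put $x+y=\neg(\neg x\,\neg y)$ and write $x^{+n}$ for the sum of $n$ copies of $x$, so that $\neg(x^{+n})=(\neg x)^n$.
\end{definition}

Negation reverses the order, products distribute over joins, and we have $xy\le x$ and the \emph{switch} law $x(y+z)\le xy+z$. We use these facts without comment.

A \defn{valuation} $h$ maps atoms into an affine algebra. It extends to formulas by reading $\otimes,\parr,\with,\oplus$ as product, $+$, $\wedge$, $\vee$, the literal $a^\bot$ as $\neg h(a)$, the units $1,\top$ as $1$, and the units $\bot,0$ as $0$. For an affine logic $L$, an \defn{$L$-algebra} is an affine algebra in which all members of $L$ always have value $1$. The class of $L$-algebras is closed under quotients and under countable subalgebras of products. By the Lindenbaum construction, a formula is in $L$ iff it has value $1$ under all valuations in $L$-algebras (see~\cite{GJKO}).

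An affine algebra satisfying $x\le x^2$ is a Boolean algebra with $xy=x\wedge y$. Hence the only affine logics that are not resource-sensitive are classical logic and the inconsistent logic.

A formula is \defn{monotone} if it contains no negated atoms. For such a formula $X(p_1,\dots,p_r)$, we write $X(\vec x)$ for its value at $\vec x=(x_1,\dots,x_r)$. Its \defn{dual} $X^\partial$ is obtained by dualizing all connectives and units, so that $X^\partial(\vec x)=\neg X(\neg x_1,\dots,\neg x_r)$.

\begin{lemma}[Substitution]\label{lem:subst}
Let $X$ be monotone with at most $n$ atom occurrences. If $ux_i\le y_i$ for all $i$, then $u^nX(\vec x)\le X(\vec y)$.
\end{lemma}

This applies to arbitrary formulas if each literal is regarded as a separate variable. Note here that $uy\le x$ implies $u\,\neg x\le\neg y$.

The algebra $\Luk$ of three-valued \L ukasiewicz logic is the chain $0<\half<1$ with $\neg\half=\half$ and $\half\cdot\half=0$. An element $e$ of an affine algebra $E$ is a \defn{tag} if $e^2=0$. For a tag $e$, let $\hat e\colon\Luk\to E$ send $0,\half,1$ to $0,e,1$, respectively. This map need not be a homomorphism, but it provides upper bounds.

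\begin{lemma}[Levels]\label{lem:level}
Let $e$ be a tag, let $X$ be monotone, and let $x_i\le\hat e(\lambda_i)$ with $\lambda_i\in\Luk$. Then $X(\vec x)\le\hat e(X(\vec\lambda))$.
\end{lemma}

\section{Gluing}\label{sec:gluing}

Given two algebras, we want to combine them so that certain pairs of elements annihilate each other, while one distinguished pair does not. The next lemma says that monotone formulas are the only obstruction. It is the usual diagram argument leading from interpolation to amalgamation~\cite{KO,maksimova}, with polarities taken into account.

\begin{lemma}[Gluing]\label{lem:glue}
Let $L$ be an affine logic with Lyndon interpolation, and let $B,C$ be $L$-algebras. Let $(b,c)\in B\times C$, and let $(b_1,c_1),\dots,(b_r,c_r)\in B\times C$ be further pairs, called \defn{links}. Suppose that no monotone formula $X(p_1,\dots,p_r)$ satisfies
\begin{equation}\label{eq:sep}
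b\le X(b_1,\dots,b_r)\qquad\text{and}\qquad c\le X^\partial(c_1,\dots,c_r).
\end{equation}
Then there are an $L$-algebra $E$ and homomorphisms $f\colon B\to E$ and $g\colon C\to E$ with
\[
f(b_l)g(c_l)=0\ \text{ for all $l$}\qquad\text{and}\qquad f(b)g(c)\ne0 .
\]
If $r=0$, then Craig interpolation suffices.
\end{lemma}

\begin{proof}
Take $B$ and $C$ disjoint, and choose distinct atoms $[x]$ for $x\in B\cup C$, different from the $p_l$. Let $F$ be the Lindenbaum algebra of $L$. Let $\Delta\subseteq F$ consist of the elements
\[
\delta\,\delta'\prod_l\bigl(\neg([b_l][c_l])\bigr)^n ,
\]
where $n\ge0$, where $\delta$ is a formula in the atoms $[x]$ with $x\in B$ that has value $1$ under $[x]\mapsto x$, and where $\delta'$ is such a formula for $C$. Put $y\approx y'$ if $dy\le y'$ and $dy'\le y$ for some $d\in\Delta$. Every product of members of $\Delta$ lies above a member of $\Delta$, so $\approx$ is a congruence by Lemma~\ref{lem:subst}. Let $E=F/{\approx}$. By the choice of $\Delta$, the map $x\mapsto[x]$ induces homomorphisms $f$ and $g$ with $f(b_l)g(c_l)=0$.

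Suppose that $f(b)g(c)=0$. Then $d[b][c]=0$ in $F$ for some $d\in\Delta$. With the corresponding $\delta,\delta',n$, put
\[
A=[b]\,\delta\prod_l([b_l]\lolli p_l)^n
\qquad\text{and}\qquad
A'=[c]\,\delta'\prod_l([c_l]\lolli p_l^\bot)^n .
\]
Since $([b_l]\lolli p_l)([c_l]\lolli p_l^\bot)\le\neg([b_l][c_l])$, we have $AA'=0$, that is, $A\lolli A'^\bot\in L$. Only the $p_l$ are shared, and they occur unnegated in $A$. A Lyndon interpolant is therefore a monotone formula $X(p_1,\dots,p_r)$. If $r=0$, so is a Craig interpolant. Evaluating $A\lolli X$ in $B$ with $p_l\mapsto b_l$, and $X\lolli A'^\bot$ in $C$ with $p_l\mapsto\neg c_l$, gives~\eqref{eq:sep}. This contradicts the assumption.
\end{proof}

\begin{corollary}[Independence]\label{cor:indep}
Let $L$ be an affine logic with Craig interpolation, and let $x_1,\dots,x_n$ be nonzero elements of $L$-algebras $B_1,\dots,B_n$. Then there are an $L$-algebra $E$ and homomorphisms $f_i\colon B_i\to E$ with $f_1(x_1)\cdots f_n(x_n)\neq0$.
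\end{corollary}

\begin{proof}
A formula without atoms has constant value $0$ or $1$, so for $r=0$ condition~\eqref{eq:sep} forces $b=0$ or $c=0$. Now iterate Lemma~\ref{lem:glue}.
\end{proof}

When using this corollary, we say that we place the $B_i$ \defn{side by side}, and we omit the $f_i$ from the notation. All equations and inequalities that hold in $B_i$ are preserved.

\begin{corollary}[Tags]\label{cor:tags}
Let $L$ be a resource-sensitive affine logic with Craig interpolation. For every $n$, some $L$-algebra contains tags $e_1,\dots,e_n$ with $e_1\cdots e_n\ne0$.
\end{corollary}

\begin{proof}
Each element $x\wedge\neg x$ is a tag. If it were always $0$, then $x=x(x\vee\neg x)=x^2$ would hold in all $L$-algebras. So there is a nonzero tag, and we place $n$ copies of it side by side.
\end{proof}

\section{Snapshots and Consensus}\label{sec:consensus}

It is helpful to think of an element of an affine algebra as the state of a process. An inequality $w\le x\vee y$ describes an operation that is available in state $w$ and has the possible outcomes $x$ and $y$. A product describes processes running in parallel, and it is $0$ when their states are incompatible. Our first construction resembles an immediate snapshot for two processes~\cite{BoG}.

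\begin{lemma}[Snapshot]\label{lem:snap}
Let $L$ be a resource-sensitive affine logic with Lyndon interpolation, and let $N\ge1$. Then some $L$-algebra has elements $e,o,s$ such that
\[
e\le(\neg o)^N\vee(\neg s)^N,\qquad o\le\neg e\vee s,\qquad eo\ne0 .
\]
\end{lemma}

Here $e$ is a reader and $o$ is a writer. The writer either succeeds ($s$) or learns that the reader has already started ($\neg e$). The reader learns either that the writer has started ($\neg o$) or that it will not succeed ($\neg s$), and it obtains $N$ copies of this information. The lemma already excludes distributivity: in a distributive lattice, $e\le\neg o\vee\neg s$ and $e\wedge\neg s\le\neg o$ would give $eo=0$.

For the second construction, let $I$ be a finite nonempty set of \defn{moves}, partitioned into classes called \defn{parties}. Two distinct moves of the same party are \defn{rivals}.

\begin{lemma}[Consensus]\label{lem:cons}
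Let $L$ be a resource-sensitive affine logic with Lyndon interpolation, and let $N\ge1$. Then some $L$-algebra has an element $k$, elements $w_P$ for the parties $P$, and elements $x_m$ for the moves $m$, such that
\begin{itemize}
\item[\textup{(C1)}] $w_P\le\bigvee\{x_m^N\mid m\text{ is not a rival of }i\}$ for every party $P$ and every $i\in P$,
\item[\textup{(C2)}] $k\,x_mx_{m'}=0$ whenever $m\ne m'$,
\item[\textup{(C3)}] $k\prod_Pw_P\ne0$.
\end{itemize}
\end{lemma}

By (C1), a party may propose any of its moves, and it then obtains $N$ copies of a decision. This decision is its own proposal or a move of another party. By (C2), all decisions agree in the presence of $k$. Both lemmas are proved in Appendix~\ref{app:cons}.

\begin{remark}
Registers alone do not solve wait-free consensus~\cite{herlihy}, so Lemma~\ref{lem:cons} makes a further use of interpolation. We glue two copies of an array of snapshots. Each party reads both copies and computes a decision from what it sees. Agreement is simply imposed by the links, and the work lies in showing that~\eqref{eq:sep} has no solution. This is the role of the writers. If a write fails in one copy, then the writer has learned the proposal of some party, and a successful write in the other copy makes everybody adopt it. To let each write be overridden by another one, we use three cyclically ordered time-stamps, an idea taken from~\cite{IL}.
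\end{remark}

\section{Consensus plus Induction gives Conservativity}\label{sec:main}

In this section, a \defn{sequent} $\Gamma\vdash G$ consists of a finite multiset $\Gamma$ of hypotheses and a goal $G$, as in~\eqref{eq:goals}. We write $h(\Gamma)$ for the product of the values of the members of $\Gamma$. A valuation $h$ \defn{refutes} the sequent if $h(\Gamma)\,\neg h(G)\ne0$. The sequent is \defn{invalid} if some valuation in some affine algebra refutes it. The case analysis below follows Whitman's for free lattices~\cite{whitman}, and the use of consensus is inspired by Herlihy's universality theorem~\cite{herlihy}.

\begin{lemma}[Refutation]\label{lem:refute}
Let $L$ be a resource-sensitive affine logic with Lyndon interpolation. Then every invalid sequent is refuted by a valuation in an $L$-algebra.
\end{lemma}

\begin{proof}
We use induction on the number of atoms, units and connectives occurring in $\Gamma\vdash G$. A hypothesis $1$ can be deleted, a hypothesis $A\otimes B$ can be replaced by $A,B$, and $\Gamma\vdash H\lolli G'$ can be replaced by $\Gamma,H\vdash G'$. A hypothesis $A\oplus B$, or a goal $G_1\with G_2$, can be replaced by one of its two immediate subformulas so that the sequent stays invalid. In all these cases, a refutation of the smaller sequent refutes the given one. The cases $0\in\Gamma$ and $G=1$ do not occur.

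If $G=0$, send all atoms to $1$ in a nontrivial $L$-algebra. Every hypothesis gets value $0$ or $1$. A hypothesis with value $0$ would, by monotonicity, have value $0$ under all valuations. Since the sequent is invalid, we get $h(\Gamma)=1$, as required.

It remains to treat the case where $\Gamma$ consists of atoms $a_1,\dots,a_r$ (possibly repeated) and $\with$-formulas $A_1,\dots,A_q$, and $G$ is $G_1\oplus G_2$ or $a\otimes G'$.

\medskip\noindent\emph{The moves.}
We define moves $m$, each with a sequent $\Gamma^m\vdash G^m$.
\begin{itemize}
\item Each $A_p$ gives a party with two \emph{left} moves. They replace $A_p$ by its first and its second conjunct, respectively.
\item The goal gives one more party. If $G=G_1\oplus G_2$, it has two moves, with sequents $\Gamma\vdash G_1$ and $\Gamma\vdash G_2$. If $G=a\otimes G'$, it has two \emph{idle} moves, both with sequent $\Gamma\vdash0$. In this case it also has, for each $j$ with $a_j=a$, a move that \emph{removes $j$}. The sequent of that move has goal $G'$ and omits the hypothesis $a_j$.
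\end{itemize}
All these sequents are smaller. They are invalid, because the validity of any of them would imply that of $\Gamma\vdash G$. Let $h_m$ refute $\Gamma^m\vdash G^m$ in an $L$-algebra.

\medskip\noindent\emph{The valuation.}
Let $N$ exceed the number of atom occurrences in $\Gamma\vdash G$. Apply Lemma~\ref{lem:cons}, writing $w_1,\dots,w_q,w_G$ for the elements of the parties. Place the resulting algebra side by side with the algebras of the $h_m$ and with tags $\varepsilon_1,\dots,\varepsilon_r$, so that
\[
\Omega=k\,w_G\prod_pw_p\prod_j\varepsilon_j\prod_m\bigl(h_m(\Gamma^m)\,\neg h_m(G^m)\bigr)\ne0 .
\]
For $j\le r$ and for each atom $c$, put
\[
y_j=\varepsilon_j\prod_{m\text{ does not remove }j}h_m(a_j)
\qquad\text{and}\qquad
h(c)=\bigvee_mx_mh_m(c)\ \vee\bigvee_{j:\,a_j=c}y_j .
\]
Let $A_p^m$ be the formula that stands in the place of $A_p$ in $\Gamma^m$. Then
\begin{equation}\label{eq:omega}
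\Omega=\kappa\prod_jy_j\prod_pv_p,\quad\text{where}\quad
v_p=w_p\prod_mh_m(A_p^m),\quad
\kappa=k\,w_G\prod_m\neg h_m(G^m).
\end{equation}
We have $y_j\le h(a_j)$, and we will show that $v_p\le h(A_p)$ and $\kappa\,h(G)=0$. By~\eqref{eq:omega} this gives $\Omega\le h(\Gamma)\,\neg h(G)$, so $h$ refutes the sequent.

\medskip\noindent\emph{The hypotheses.}
Since $x_mh_m(c)\le h(c)$, Lemma~\ref{lem:subst} gives
\begin{equation}\label{eq:lower}
x_m^n\,h_m(H)\le h(H)
\end{equation}
for every hypothesis $H$ with at most $n$ atom occurrences. Let $A$ be a conjunct of $A_p$, and let $i$ be the move that selects it. If $m$ is not a rival of $i$, then $A_p^m$ is $A$ or $A_p$, so $h_m(A_p^m)\le h_m(A)$. By (C1) for $i$ and by~\eqref{eq:lower}, we get $v_p\le h(A)$. This holds for both conjuncts, so $v_p\le h(A_p)$.

\medskip\noindent\emph{The goal.}
Put $\eta_m=\varepsilon_j$ if $m$ removes $j$, and $\eta_m=1$ for all other moves. Let $\theta_m=k\,x_m\eta_m$. For every atom $c$,
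\begin{equation}\label{eq:atom}
\theta_m\,h(c)\le\theta_m\,h_m(c).
\end{equation}
Indeed, each joinand of $h(c)$ is either below $h_m(c)$ or annihilated by $\theta_m$, the latter by (C2) or by $\varepsilon_j^2=0$.

It follows by induction on a goal $F$ with at most $n$ atom occurrences that $\theta_mx_m^n\,h(F)\le h_m(F)$. The cases of the units, $\with$ and $\oplus$ are immediate. For $F=c\otimes F'$, apply~\eqref{eq:atom}, which retains $\theta_m$, and then the induction hypothesis. For $F=H\lolli F'$, where $F'$ has $n'$ atom occurrences, \eqref{eq:lower} gives
\[
\theta_mx_m^n\,h(F)\,h_m(H)\le\theta_mx_m^{n'}h(F)\,h(H)\le\theta_mx_m^{n'}h(F')\le h_m(F'),
\]
which is equivalent to the required inequality. In particular, for the immediate subgoals $F$ of $G$,
\begin{equation}\label{eq:upper}
k\,x_m^N\eta_m\,h(F)\le h_m(F).
\end{equation}
To prove $\kappa\,h(G)=0$, it suffices to show that $k\,w_G\,h(G)\le\bigvee_mh_m(G^m)$. When (C1) is applied to a move $i$ of the goal, the join ranges over $i$ and the left moves.

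Let $G=G_1\oplus G_2$. Apply (C1) to the move that selects $G_1$. For each resulting $m$, the goal $G^m$ is $G_1$ or $G$, so~\eqref{eq:upper} gives $k\,x_m^Nh(G_1)\le h_m(G^m)$. The same argument applies to $G_2$.

Let $G=a\otimes G'$. We consider the joinands of $h(a)$ separately.
\begin{itemize}
\item For a joinand $y_j$, apply (C1) to the move $i$ that removes $j$. For $m=i$, we have $y_j\le\eta_m$, so $k\,x_m^Ny_j\,h(G')\le h_m(G')=h_m(G^m)$. For a left move $m$, we have $y_j\le h_m(a)$, so $k\,x_m^Ny_j\,h(G')\le h_m(a)h_m(G')=h_m(G^m)$.
\item For a joinand $x_mh_m(a)$, apply (C1) to an idle move different from $m$. By (C2), only a term $x_m^N$ with the same $m$ can contribute, and it occurs only if $m$ is a left move. Then $k\,x_m^Nh_m(a)\,h(G')\le h_m(a)h_m(G')=h_m(G^m)$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:weak}, the affine logic $L^w$ has Lyndon interpolation, and it is resource-sensitive. If a goal $G$ is not in $\AL$, then $\vdash G$ is invalid. By Lemma~\ref{lem:refute} it is refuted in an $L^w$-algebra, so $G\notin L$.
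\end{proof}

\begin{corollary}[Classification]\label{cor:class}
A consistent logic axiomatized over $\AL$ by a set of goals has Lyndon interpolation iff it is $\AL$ or classical logic.
\end{corollary}

\begin{proof}
If it has Lyndon interpolation and is not classical, then its axioms lie in $\AL$ by Theorem~\ref{thm:main}. Conversely, classical logic has Lyndon interpolation~\cite{lyndon}. So does $\MALL$, by Maehara's induction on cut-free proofs (see~\cite{saurin}), and hence $\AL$ by Lemma~\ref{lem:weak}.
\end{proof}

\begin{corollary}[Lattice Laws]\label{cor:lattice}
Let $L$ be a resource-sensitive logic with Lyndon interpolation, and let $A,B$ be built from atoms by $\with$ and $\oplus$. Then $A\lolli B\in L$ iff $A\le B$ holds in all lattices.
\end{corollary}

\begin{proof}
The lattice laws hold in $\MALL$. Conversely, if $A\lolli B\in L$, then by Theorem~\ref{thm:main} and cut elimination for affine logic, $\vdash A^\bot,B$ has a cut-free proof with weakening. No subformula of $A^\bot$ or $B$ is a classical tautology. Hence weakening is not used, and the proof is a derivation of $A\le B$ from the lattice laws.
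\end{proof}

Call a deep inference system for $L$ \defn{decomposing} if it has the following two properties, as the systems in~\cite{splitting} do. First, every implication $A\lolli B\in L$ has a derivation from $A$ to $B$ in which all up-rules precede all down-rules. Second, every literal in the conclusion of an up-rule occurs in its premise, and every literal in the premise of a down-rule occurs in its conclusion. The formula between the two parts of such a derivation is a Lyndon interpolant. Thus we obtain:

\begin{corollary}[Decomposition]\label{cor:deep}
A resource-sensitive logic that proves a goal outside $\AL$ has no sound decomposing deep inference system.
\end{corollary}

\begin{remark}
Every logic whose axioms hold in $\Luk$ is resource-sensitive. Since $\Luk$ is a chain, this covers every extension of $\MALL$ or $\AL$ by lattice laws that hold in some nontrivial lattice. So each proper extension of this kind fails Lyndon interpolation.
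\end{remark}

\section{Craig Interpolation}\label{sec:craig}

We now prove Theorem~\ref{thm:craig}. By Lemma~\ref{lem:weak} we may assume that $L$ is affine. Only Corollaries~\ref{cor:indep} and~\ref{cor:tags} will be used to construct algebras. For the first item, we need an approximate fixed point of negation.

\begin{lemma}\label{lem:liar}
Let $u$ be an element of an affine algebra with $u^K=0$, where $K\ge2$. Then there is a tag $x$ with $u\,\neg x\le x$.
\end{lemma}

\begin{proof}
Put $x_K=0$ and $x_i=u^i\wedge(\neg(u^i)\vee x_{i+1})$ for $1\le i<K$. We show $x_i^2=0$ by downward induction. Both $x_i$ and $x_{i+1}$ lie below $u^i$, so
\[
x_ix_{i+1}\le\neg(u^i)\,x_{i+1}\vee x_{i+1}^2=0
\qquad\text{and}\qquad
x_i^2\le x_i\,\neg(u^i)\vee x_ix_{i+1}=0 .
\]
Next, put $z_i=u^i\wedge\neg x_{i+1}$ for $0\le i<K$. We show $uz_i^2=0$ by downward induction, starting from $uz_{K-1}\le u^K=0$. For $i<K-1$ we have $z_i\le\neg(u^{i+1})\vee z_{i+1}$, and both $uz_i$ and $z_{i+1}$ lie below $u^{i+1}$. Hence
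\[
uz_iz_{i+1}\le\neg(u^{i+1})\,z_{i+1}\vee uz_{i+1}^2=0
\qquad\text{and}\qquad
uz_i^2\le uz_i\,\neg(u^{i+1})\vee uz_iz_{i+1}=0 .
\]
Since $z_0=\neg x_1$, we can take $x=x_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:craig}.1]
Let $F$ have at most $n\ge1$ literal occurrences, and let $\lambda$ be a valuation in $\Luk$ with $\lambda(F)\le\half$. Let $u$ be the join of $2n$ tags with nonzero product. Then $u^{2n}\ne0$ and $u^{2n+1}=0$. Take $x$ from Lemma~\ref{lem:liar}, and put $h(a)=\hat x(\lambda(a))$. Every literal $\ell$ satisfies $u\,h(\ell)\le\hat x(\lambda(\ell))$. Lemmas~\ref{lem:subst} and~\ref{lem:level} therefore give $u^nh(F)\le\hat x(\lambda(F))\le x$. If $F$ were in $L$, we would get $u^{2n}\le x^2=0$.
\end{proof}

By a \defn{structural rule} we mean an analytic rule of the kind studied in~\cite{CST}:
\[
\frac{\vdash T_1\qquad\cdots\qquad\vdash T_q}{\vdash S_1\mid\cdots\mid{}\vdash S_r}
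\]
Here $r\ge1$, the sets $S_1,\dots,S_r$ partition a finite set of schematic variables, and each $T_j$ is a finite multiset of these variables. Sequent rules are the case $r=1$. We read commas as $\parr$ and bars as $\oplus$. A logic \defn{admits} the rule if it contains the conclusion of every instance whose premises it contains. The rule is \defn{trivial} if some $T_j$ is a submultiset of some $S_i$, in which case it follows from weakening.

\begin{proof}[Proof of Theorem~\ref{thm:craig}.2]
Consider a non-trivial rule. Call an unordered pair $\{Y,Z\}$ of its variables \emph{critical} if $Y=Z$, or if $Y$ and $Z$ belong to different $S_i$. Take an atom $a_\pi$ for each critical pair $\pi$. Substitute for $Y$ the par of the formulas $a_\pi\oplus a_\pi^\bot$ with $Y\in\pi$. By non-triviality, every premise then contains some $a_\pi\oplus a_\pi^\bot$ twice, so it is provable in $\AL$.

Now interpret the $a_\pi$ by tags $e_\pi$ with nonzero product, and note that $e_\pi\wedge\neg e_\pi=e_\pi$. Each critical pair contributes at most once to each $S_i$. Hence the negation of every component lies above $\prod_\pi e_\pi$, and so does the negation of the conclusion. The conclusion is therefore not in $L$.
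\end{proof}

A logic has the \defn{disjunction property} if $A\oplus B\in L$ implies $A\in L$ or $B\in L$.

\begin{proof}[Proof of Theorem~\ref{thm:craig}.3]
Let $F_1,F_2\notin L$ have at most $n\ge1$ literal occurrences each, and choose valuations $h_1,h_2$ in $L$-algebras with $\neg h_i(F_i)\neq0$. Take an $n\times n$ matrix of tags whose product $\alpha$ is nonzero. Place the three algebras side by side, so that $\Omega=\alpha\,\neg h_1(F_1)\,\neg h_2(F_2)\ne0$.

Let $v_1$ be the join of the products of the rows, and $v_2$ the join of the products of the columns. Then $v_1v_2=0$, and $\alpha\le v_i^n$ for $i=1,2$. Put $h(a)=v_1h_1(a)\vee v_2h_2(a)$. We have $v_ih(a)\le h_i(a)$ and $v_ih_i(a)\le h(a)$. Lemma~\ref{lem:subst}, applied to $F_i^\bot$, gives $\Omega\le v_i^n\,\neg h_i(F_i)\le\neg h(F_i)$. Hence $\Omega\le\neg h(F_1\oplus F_2)$, and $F_1\oplus F_2\notin L$.

Finally, Hor\v c\'ik and Terui~\cite{HT} proved that every consistent axiomatic extension of the full Lambek calculus with the disjunction property is PSPACE-hard. Affine logics are such extensions, with $\parr$ defined by De~Morgan duality.
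\end{proof}

\begin{remark}
Unless $\mathrm{NP}=\mathrm{PSPACE}$, classical logic is thus the only consistent affine logic that has Craig interpolation and is in coNP. The situation above intuitionistic logic is different: G\"odel--Dummett logic has interpolation, is in coNP, and lacks the disjunction property.
\end{remark}

\section{Conclusion and Future Work}\label{sec:conclusion}

Interpolation is usually proved from a good proof system. In the resource-sensitive setting, we have found a partial converse. Lyndon interpolation by itself forces a logic with weakening to agree with the affine sequent calculus on all goals, whatever its other axioms are.

\subparagraph*{Other Axioms}
We do not know whether $\AL$ and classical logic are the only consistent affine logics with Lyndon interpolation. Our results do not decide what happens in the presence of the \emph{medial} law $(a\otimes b)\parr(c\otimes d)\lolli(a\parr c)\otimes(b\parr d)$, or of laws that conclude a tensor of two $\with$-formulas. To treat them, a countermodel would have to detect how a context is split between the two factors of a tensor. Consensus only records the order of additive choices.

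\subparagraph*{Craig versus Lyndon}
Does Theorem~\ref{thm:main} hold for Craig interpolation? The obstacle is Lemma~\ref{lem:level}, which needs upper bounds on all arguments of a formula. Our constructions provide them for the links, but not for their negations.

\subparagraph*{Exponentials and Intuitionistic Logics}
Lemma~\ref{lem:subst} fails for formulas with exponentials, and Lemma~\ref{lem:glue} uses De~Morgan duality. It would be interesting to find replacements that cover the extensions of full linear logic and of intuitionistic affine logic.

\appendix

\section{Additional Material for Section~\ref{sec:prelim}}\label{app:prelim}

\begin{proof}[Proof of Lemma~\ref{lem:weak}]
Let $W=(\top\lolli1)\with1$, and let $W^n$ be its $n$-th tensor power. The formulas $F$ with $W^n\lolli F\in L$ for some $n$ form a logic, because $W$ has no atoms and $W\lolli 1$ is provable. This logic contains $L$ and $\top\lolli 1$ and is contained in $L^w$, so it equals $L^w$. Hence, if $A\lolli B\in L^w$, then $W^n\otimes A\lolli B\in L$ for some $n$. An interpolant of the latter implication in $L$ is an interpolant of the former in $L^w$.
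\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:subst}]
We use induction on $X$. Atoms and units are immediate. For the additive connectives, use $v(x\wedge y)\le vx\wedge vy$ and $v(x\vee y)=vx\vee vy$. For the multiplicative connectives, use $vv'(xy)=(vx)(v'y)$ and $vv'(x+y)\le vx+v'y$. The last inequality is two applications of switch.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:level}]
The map $\hat e$ preserves $0,1,\wedge,\vee$. It satisfies $\hat e(\lambda)\hat e(\mu)\le\hat e(\lambda\mu)$ because $e^2=0$, and $\hat e(\lambda)+\hat e(\mu)\le\hat e(\lambda+\mu)$ because $\half+\half=1$. The claim follows by induction on $X$.
\end{proof}

\section{Proofs for Section~\ref{sec:consensus}}\label{app:cons}

Throughout this appendix, $L$ is a resource-sensitive affine logic with Lyndon interpolation, and $N\geq1$ is fixed. Once links $(b_l,c_l)$ have been chosen, we write $X_B=X(\vec b)$ and $X_C=X^\partial(\vec c)$ for a monotone formula $X$. The pair $(X_B,X_C)$ is computed as follows:
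\begin{equation}\label{eq:table}
\begin{array}{c|cccc}
X&Y\with Z&Y\oplus Z&Y\otimes Z&Y\parr Z\\\hline
X_B&Y_B\wedge Z_B&Y_B\vee Z_B&Y_BZ_B&Y_B+Z_B\\
X_C&Y_C\vee Z_C&Y_C\wedge Z_C&Y_C+Z_C&Y_CZ_C
\end{array}
\end{equation}

\subsection*{Proof of Lemma~\ref{lem:snap} (Snapshot)}

We apply the following construction twice.

\begin{claim}
Let $e$ be a tag in an $L$-algebra $D$, and let $0\ne d\le e$. Then there are an $L$-algebra $E$, homomorphisms $f,g\colon D\to E$, and elements $s_1,s_2\in E$ such that
\begin{equation}\label{eq:claim}
f(e)\le\neg g(e)\vee s_2,\qquad g(e)\le\neg f(e)\vee s_1,\qquad
s_1^{+N}s_2^{+N}=0,\qquad f(d)g(d)\ne0 .
\end{equation}
\end{claim}

\begin{proof}
For each $n\ge1$, place $D$ side by side with $nN$ tags. We obtain an algebra $B_n$ in which the product $\sigma_n$ of these tags satisfies $d\sigma_n\ne0$. Each of the tags $t$ satisfies $t\le\neg t\le\neg\sigma_n$, so
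\begin{equation}\label{eq:sigma}
\sigma_n\le(\neg\sigma_n)^{nN}.
\end{equation}
Let $B=C$ be the subalgebra of $\prod_nB_n$ generated by the image of $D$ and by $\sigma=(\sigma_n)_n$. We want to apply Lemma~\ref{lem:glue} with $b=c=d$ and the three links
\[
(e,\ e\wedge\neg\sigma),\qquad(e\wedge\neg\sigma,\ e),\qquad(\sigma^{+N},\ \sigma^{+N}).
\]
Its conclusion is~\eqref{eq:claim}, with $s_1=f(\sigma)$ and $s_2=g(\sigma)$.

It remains to exclude~\eqref{eq:sep}. Fix $n$ and project to $B_n$, writing $\sigma$ for $\sigma_n$. Since $d\sigma\neq0$ there, it is enough to show that
\begin{equation}\label{eq:kill}
\sigma X_B=0\quad\text{or}\quad\sigma X_C=0
\end{equation}
for every monotone $X(p_1,p_2,p_3)$ with at most $n$ atom occurrences.

Define $X^-=X(\half,\half,0)$ and $X^+=X(\half,\half,1)$ in $\Luk$. Then $X^-\le X^+$, and the corresponding values of $X^\partial$ are $\neg X^+$ and $\neg X^-$. Lemma~\ref{lem:level} gives
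\begin{equation}\label{eq:exact}
X_B\le\hat e(X^+)\qquad\text{and}\qquad X_C\le\hat e(\neg X^-).
\end{equation}
The element $u=(\neg\sigma)^N$ annihilates $\sigma^{+N}$, and $\sigma\le u^n$ by~\eqref{eq:sigma}. So Lemmas~\ref{lem:subst} and~\ref{lem:level} give
\begin{equation}\label{eq:rough}
\sigma X_B\le X(e,e,0)\le\hat e(X^-)\qquad\text{and}\qquad
\sigma X_C\le X^\partial(e,e,0)\le\hat e(\neg X^+).
\end{equation}
We prove~\eqref{eq:kill} by induction on $X$. If $X^-=0$ or $X^+=1$, it follows from~\eqref{eq:rough}. This covers the units and $p_3$. So assume $X^-=X^+=\half$.
\begin{enumerate}
\item If $X$ is $p_1$ or $p_2$, then one of $X_B,X_C$ is $e\wedge\neg\sigma$, which is annihilated by $\sigma$.
\item Let $X=Y\with Z$. By the induction hypothesis, $\sigma$ annihilates one of $Y_B,Z_B$ or both of $Y_C,Z_C$. We conclude by~\eqref{eq:table}. The case $X=Y\oplus Z$ is symmetric.
\item Let $X=Y\otimes Z$. Since $X^-=\half$, one factor, say $Z$, has $Z^-=1$. Then $Z_C=0$ by~\eqref{eq:exact}. So $X_C=Y_C$ and $X_B\le Y_B$, and we use the induction hypothesis for $Y$.
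\item Let $X=Y\parr Z$. Since $X^+=\half$, one summand, say $Z$, has $Z^+=0$. Then $Z_B=0$ by~\eqref{eq:exact}. So $X_B=Y_B$ and $X_C\le Y_C$, and we use the induction hypothesis for $Y$.\qedhere
\end{enumerate}
\end{proof}

First apply the claim to a nonzero tag $e$, with $d=e$, and put $\varepsilon=f(e)g(e)\neq0$. The first two inequalities in~\eqref{eq:claim} give $\varepsilon\le s_2$ and $\varepsilon\le s_1$. Hence $\varepsilon^{+N}\varepsilon^{+N}\le s_1^{+N}s_2^{+N}=0$, so $\varepsilon^{+N}$ is a tag.

Now apply the claim again, to the tag $\varepsilon^{+N}$ with $d=\varepsilon$. For the new $f,g,s_1,s_2$, put
\[
e=f(\varepsilon^{+N}),\qquad o=g(\varepsilon),\qquad s=s_1 .
\]
We have $\neg g(\varepsilon^{+N})=(\neg o)^N$ and $s_2\le s_2^{+N}\le(\neg s)^N$. So~\eqref{eq:claim} gives $e\le(\neg o)^N\vee(\neg s)^N$. It also gives $o\le g(\varepsilon^{+N})\le\neg e\vee s$ and $eo\ge f(\varepsilon)g(\varepsilon)\ne0$.\qed

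\subsection*{Proof of Lemma~\ref{lem:cons} (Consensus)}

\emph{The array of snapshots.}
Let $\Lambda=I\times\mathbb Z/3\mathbb Z$ be the set of \emph{labels}. Below, $i$ ranges over $I$, $j$ over $\{1,\dots,N\}$, and $z$ over $\Lambda$. Take a copy $(e_{ijz},o_{ijz},s_{ijz})$ of the elements of Lemma~\ref{lem:snap} for each $(i,j,z)$, and one further tag $t$. Place them side by side in an $L$-algebra $B$, so that
\[
ob\ne0,\qquad\text{where}\quad o=\prod_{i,j,z}o_{ijz}\quad\text{and}\quad b=t\prod_{i,j,z}e_{ijz}.
\]
Put $o_{iz}=\prod_jo_{ijz}$ and $s_{iz}=\bigvee_js_{ijz}$. Multiplying the inequalities of Lemma~\ref{lem:snap} over $j$ gives
\begin{equation}\label{eq:rows}
\prod_je_{ijz}\le(\neg o_{iz})^N\vee(\neg s_{iz})^N
\qquad\text{and}\qquad
o_{iz}\le s_{iz}\vee\prod_j\neg e_{ijz}.
\end{equation}
For the first inequality, note that $\neg o_{ijz}\le\neg o_{iz}$ and $\prod_j\neg s_{ijz}\le\neg s_{iz}$.

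\medskip\noindent\emph{Reading.}
For a party $P$, let $e_P$ be the product of all $e_{ijz}$ with $i\in P$. Thus $b=t\prod_Pe_P$. For $V\subseteq\Lambda$, define
\[
\rho(i,j,V)=\prod_{i'\text{ rival of }i}\ \prod_ze_{i'jz}\ \cdot\ \prod_{z\in V}\neg o_{iz}\ \cdot\ \prod_{z\notin V}\neg s_{iz}.
\]
This is the $j$-th copy of the evidence that a party proposed $i$ and saw the labels in $V$. By the first inequality in~\eqref{eq:rows}, we have for each $i\in P$
\begin{equation}\label{eq:read}
e_P\le\bigvee_{V\subseteq\Lambda}\ \prod_{j}\rho(i,j,V).
\end{equation}

\medskip\noindent\emph{Writing.}
Let $o'_z$ be the product of all $o_{iz'}$ with $z'\ne z$, and define
\[
\done_z=o'_z\prod_is_{iz}
\qquad\text{and}\qquad
\late_{iz}=o'_z\prod_j\neg e_{ijz}.
\]
By the second inequality in~\eqref{eq:rows}, we have for each $z$
\begin{equation}\label{eq:write}
o\le\done_z\vee\bigvee_i\late_{iz}.
\end{equation}
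A product containing an element and its negation is $0$. This gives three facts:
\begin{itemize}
\item[(W1)] If $\done_z\,\rho(i,j,V)\ne0$, then $V=\{z\}$.
\item[(W2)] If $\late_{iz}\,\rho(i',j,V)\ne0$, then $V\subseteq\{z\}$ and $i'$ is not a rival of $i$.
\item[(W3)] $\late_{iz}\,b=0$.
\end{itemize}

\medskip\noindent\emph{Decisions and links.}
Two sets $V,V'\subseteq\Lambda$ \emph{elect} the move $m$ if, for some $n\in\mathbb Z/3\mathbb Z$ and $m'\in I$, one of them equals $\{(m,n+1)\}$ and the other is contained in $\{(m',n)\}$. They elect at most one move, since two elements of $\mathbb Z/3\mathbb Z$ cannot be successors of each other.

A \emph{ballot} is a tuple $\beta=(i,j,V,V')$. Its \emph{decision} is the move elected by $V,V'$, if this move exists and is not a rival of $i$. Otherwise its decision is $i$. Put $\beta_1=\rho(i,j,V)$ and $\beta_2=\rho(i,j,V')$. We will glue $B$ with $C=B$, using the distinguished pair $(b,b)$ and the links
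\[
(t\,\beta_1\gamma_1,\ t\,\beta_2\gamma_2)\qquad\text{for all ballots $\beta,\gamma$ with different decisions.}
\]
Suppose for the moment that Lemma~\ref{lem:glue} applies, giving $f$ and $g$. Define
\[
k=f(t)g(t),\qquad w_P=f(e_P)g(e_P),\qquad
x_m=\bigvee_{\beta\text{ with decision }m}f(\beta_1)g(\beta_2).
\]
Then (C2) holds by the choice of links, and (C3) says that $f(b)g(b)\neq0$. For (C1), apply~\eqref{eq:read} in both copies. This bounds $w_P$ by the join over $V,V'$ of the products $\prod_jf(\rho(i,j,V))\,g(\rho(i,j,V'))$. The $N$ ballots $(i,j,V,V')$ in such a product have the same decision $m$, which is not a rival of $i$. So the product is below $x_m^N$.

It remains to prove that no monotone $X$ satisfies $b\le X_B$ and $b\le X_C$.

\medskip\noindent\emph{The invariant.}
For $z=(m,n)$ and $i\in I$, let $z[i]=(i,n+1)$. Call $x\in B$ \emph{blocked} if $\done_z\,x=0$ for some $z$. Call a pair $(x,y)\in B\times B$ \emph{good} if it satisfies:
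\begin{itemize}
\item[(G1)] For all $i$ and $z$, we have $\late_{iz}\,x=0$ or $\done_{z[i]}\,y=0$. The same holds with $x$ and $y$ exchanged.
\item[(G2)] If $ox\ne0$ and $oy\ne0$, then both $x$ and $y$ are blocked.
\end{itemize}
Goodness is symmetric and is preserved when a component is decreased. Every pair with a component $0$ is good. Moreover, \eqref{eq:write} implies:
\begin{equation}\label{eq:key}
\text{if $x$ is blocked and $ox\ne0$, then $\late_{iz}\,x\ne0$ for some $i,z$.}
\end{equation}
Since $ob\ne0$, it follows from~\eqref{eq:key} and (W3) that $b$ is not blocked. Thus $(b,b)$ is not good, and it suffices to show that $(X_B,X_C)$ is good for every monotone $X$.

We use induction on $X$. Let $X^\circ=X(\half,\dots,\half)\in\Luk$. Both components of every link lie below the tag $t$, so Lemma~\ref{lem:level} gives
\begin{equation}\label{eq:mid}
X_B\le\hat t(X^\circ)\qquad\text{and}\qquad X_C\le\hat t(\neg X^\circ).
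\end{equation}
If $X^\circ\ne\half$, then one component is $0$ and the pair is good. This covers the units. So assume $X^\circ=\half$.
\begin{enumerate}
\item Let $X$ be an atom, so that $(X_B,X_C)$ is a link $(t\beta_1\gamma_1,t\beta_2\gamma_2)$. For every $V$ there is a label $z$ with $V\neq\{z\}$. Hence both components are blocked by (W1), which gives (G2).

For (G1), suppose that $\late_{iz}X_B\ne0$ and $\done_{z[i]}X_C\ne0$. Let $(i',j,V,V')$ be either of the ballots $\beta,\gamma$. By (W1) and (W2), we have $V\subseteq\{z\}$ and $V'=\{z[i]\}$, and $i'$ is not a rival of $i$. So both ballots have decision $i$, contrary to the choice of links. The other half of (G1) is symmetric.

\item Let $X=Y\with Z$, so that $X_B=Y_B\wedge Z_B$ and $X_C=Y_C\vee Z_C$. An element annihilates $X_B$ if it annihilates one of $Y_B,Z_B$, and it annihilates $X_C$ if it annihilates both of $Y_C,Z_C$. Hence both halves of (G1) follow from the induction hypothesis.

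For (G2), let $oX_B\ne0$ and $oX_C\ne0$. Without loss of generality $oY_C\ne0$. Since also $oY_B\ne0$, the element $Y_B$ is blocked, and therefore so is $X_B$. By~\eqref{eq:key}, we have $\late_{iz}X_B\ne0$ for some $i,z$. Now (G1) for $X$ gives $\done_{z[i]}X_C=0$, so $X_C$ is blocked too.

The case $X=Y\oplus Z$ is symmetric.

\item Let $X=Y\otimes Z$. One factor, say $Z$, has $Z^\circ=1$, so $Z_C=0$ by~\eqref{eq:mid}. Then $X_B\le Y_B$ and $X_C=Y_C$, and the pair is good by the induction hypothesis for $Y$.

\item Let $X=Y\parr Z$. One summand, say $Z$, has $Z^\circ=0$, so $Z_B=0$ by~\eqref{eq:mid}. Then $X_B=Y_B$ and $X_C\le Y_C$, and we conclude in the same way.
\end{enumerate}
Hence Lemma~\ref{lem:glue} applies, and the proof is complete.\qed

\end{document}
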